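\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\mathsf{TC}}

\begin{document}

\title[A Short Proof of the Mapping Theorem]{A Short Proof of the Mapping Theorem for Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant, Lupton and Oprea bounded the (higher) topological complexity of a space $X$ from below, using two maps into $X$ whose images in homotopy groups meet trivially. We obtain their integral, rational and aspherical bounds from one short argument, in which a local motion planner trivializes a path fibration by an explicit formula.
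\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's \emph{topological complexity} $\TC(X)=\TC_2(X)$ counts the continuous rules needed to plan motions in a space $X$ \cite{Far03}. Rudyak's higher invariants $\TC_n(X)$ do the same for motions through $n$ prescribed points \cite{Rud10}. In \cite{GLO}, Grant, Lupton and Oprea bounded these numbers from below by the Lusternik--Schnirelmann category of a product. Our purpose is to simplify the proofs of their bounds, which we now state.

Throughout, $X$, $Y_1$ and $Y_2$ are connected, based spaces of the homotopy type of CW complexes, as in \cite{GLO}, and $f_j\colon Y_j\to X$, for $j=1,2$, are based maps. Subgroups $A$ and $B$ of a group $G$ are \emph{complementary} if $AB=G$ and $A\cap B=\{e\}$. The integral bound, proved here as Theorem~\ref{thm:integral}, is the following.

\begin{introtheorem}[{\cite[Th.1]{GLO}}]\label{intro:integral}
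Assume that, for every $i\geq1$, the maps $f_1$ and $f_2$ are injective on $\pi_i$ and their images in $\pi_i(X)$ are complementary. Then
$$\cat(Y_1\times Y_2\times X^{n-2})\leq\TC_n(X)\qquad\text{for all }n\geq2.$$
\end{introtheorem}

After rationalization, the images need not span (Theorem~\ref{thm:rational}).

\begin{introtheorem}[{\cite[Th.2]{GLO}}]\label{intro:rational}
Let $X$, $Y_1$ and $Y_2$ be simply connected. Assume that $f_1$ and $f_2$ are injective on rational homotopy groups and that their images in $\pi_*(X)\otimes\Q$ meet only in $0$. Then
$$\cat(Y_{1\Q}\times Y_{2\Q}\times X_\Q^{n-2})\leq\TC_n(X_\Q)\qquad\text{for all }n\geq2.$$
\end{introtheorem}

The proof in \cite{GLO} reaches this inequality and then rewrites it as
\begin{equation}\label{eq:sum}
\cat(Y_{1\Q})+\cat(Y_{2\Q})+(n-2)\,\cat(X_\Q)\leq\TC_n(X_\Q)
\end{equation}
by quoting the formula $\cat(S_\Q\times T_\Q)=\cat(S_\Q)+\cat(T_\Q)$ of F\'elix, Halperin and Lemaire \cite{FHL98}. We obtain \eqref{eq:sum} in the same way. That formula is a theorem about simply connected spaces of finite rational type, so finite type is to be understood in \eqref{eq:sum}, although \cite{GLO} leaves it implicit. No other statement below needs it.

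Both theorems come from multiplying loops. For $\gamma\in\Omega X$, define
$$\mu_\gamma\colon\Omega Y_1\times\Omega Y_2\to\Omega X,\qquad \mu_\gamma(\alpha,\beta)=f_1\alpha\cdot\gamma\cdot f_2\beta,$$
where the dots denote concatenation, read from left to right. Write $\mu$ for $\mu_\gamma$ when $\gamma$ is constant. We call the pair $(f_1,f_2)$ \emph{split} if there are a space $L$ and a map $r\colon\Omega X\to L$ such that $r\circ\mu_\gamma$ is a weak equivalence for every $\gamma$. Up to homotopy, $\mu_\gamma$ depends only on the class of $\gamma$ in $\pi_1(X)$. So when $X$ is simply connected, only $\mu$ has to be considered. The general bound is as follows (Theorem~\ref{thm:split}).

\begin{introtheorem}\label{intro:split}
If $(f_1,f_2)$ is split, then $\cat(Y_1\times Y_2\times X^{n-2})\leq\TC_n(X)$ for all $n\geq2$.
\end{introtheorem}

For Theorem~\ref{intro:integral}, we take $r$ to be the identity. For Theorem~\ref{intro:rational}, it is a sequence of cohomology classes. A third choice, made with double cosets, gives the bound for aspherical spaces that the same authors proved separately in \cite{GLOasph} (Corollary~\ref{cor:aspherical}).

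The only earlier proofs of Theorems~\ref{intro:integral} and~\ref{intro:rational} that we know are those of \cite{GLO}. They first determine the connecting map $(\Omega X)^n\to(\Omega X)^{n-1}$ of the fibration that defines $\TC_n(X)$, and then analyze the exact homotopy sequence of a pullback of this fibration. In the integral case the pullback is shown to be contractible. In the rational case a different argument gives a section of its fibre inclusion. We replace these steps, in both cases, by the single map \eqref{eq:Phi} below. No connecting map is identified, and the passage from $n=2$ to general $n$ takes one sentence.

Several of the ideas have earlier sources. Proposition~\ref{prop:cancel} amounts to saying that the homotopy pullback of $f_1$ and $f_2$ maps trivially to $Y_1\times Y_2$, which is also what \cite{GLO} establishes for $n=2$. Up to inversion of one loop, $\mu$ is the connecting map that occurs there. The proof in \cite{GLOasph} uses the same property for maps out of a circle. Splittings of loop spaces were brought to bear on the F\'elix--Halperin mapping theorem \cite{FH82} by F\'elix and Lemaire \cite{FL85}; see also \cite{Sch86} and \cite[Th.4.11]{CLOT03}. Finally, it is a classical principle that a fibration is trivial if its total space retracts onto the fibre (compare \cite[Th.6.3]{Dol63}). What we add is the splitting condition, and the observation that a motion planner then supplies such a retraction.

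Section~\ref{sec:integral} contains the proofs of Theorems~\ref{intro:split} and~\ref{intro:integral}. Section~\ref{sec:rational} treats rational spaces, and Section~\ref{sec:aspherical} treats aspherical ones.

It remains to fix definitions and list the standard facts we use. The \emph{sectional category} $\secat(g)$ of a map $g$ is the least $k$ such that its target is covered by $k+1$ open sets over each of which $g$ has a homotopy section. The \emph{category} $\cat(Y)$ is the least $k$ such that $Y$ is covered by $k+1$ open sets whose inclusions are nullhomotopic; it is a homotopy invariant. We set $\TC_n(X)=\secat(P_n)$, where $P_n\colon X^{[0,1]}\to X^n$ evaluates a path at the times $0,\frac1{n-1},\dots,1$. If $P_n$ has a homotopy section over $V\subseteq X^n$, then moving along the chosen paths shows that the $n$ projections $V\to X$ are homotopic to one another.

\begin{itemize}
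\item[(A)] A fibrewise map between two fibrations over the same base is a weak equivalence if it is one on every fibre (the five lemma).
\item[(B)] If $U$ has CW type, then a weak equivalence $E\to E'$ induces a bijection $[U,E]\to[U,E']$ of free homotopy classes \cite[Prop.4.22]{Hat02}.
\item[(C)] Finite products and loop spaces of spaces of CW type have CW type \cite{Mil59}. Every space of CW type is homotopy equivalent to a metrizable ANR. Open subsets of such an ANR are again ANRs, and so have CW type (see \cite[Sec.5.2]{FP90} and \cite[Ch.III]{Hu65}).
\end{itemize}

\section{A lower bound from products of loops}\label{sec:integral}

The following proposition is the main step. Its homotopies are free, and $U$ may be disconnected.

\begin{proposition}\label{prop:cancel}
Let $(f_1,f_2)$ be split and let $U$ have CW type. If $a\colon U\to Y_1$ and $b\colon U\to Y_2$ satisfy $f_1a\simeq f_2b$, then $a$ and $b$ are nullhomotopic.
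\end{proposition}

\begin{proof}
Let $E$ be the space of triples $(u,\alpha,\beta)$, where $u\in U$, $\alpha$ is a path in $Y_1$ from the base point to $a(u)$, and $\beta$ is a path in $Y_2$ from $b(u)$ to the base point. The projection $p\colon E\to U$ is a fibration, being pulled back from a product of path fibrations. The paths $\alpha$ and $\beta$ provide nullhomotopies of $ap$ and $bp$. It therefore suffices to find $s\colon U\to E$ with $ps\simeq1_U$.

The given homotopy traces a path $H_u$ from $f_1a(u)$ to $f_2b(u)$. Define a map over $U$ by
\begin{equation}\label{eq:Phi}
\Phi\colon E\to U\times L,\qquad \Phi(u,\alpha,\beta)=\big(u,\ r(f_1\alpha\cdot H_u\cdot f_2\beta)\big).
\end{equation}
Given $u$, pick a point $(u,\alpha_0,\beta_0)$ of $p^{-1}(u)$. Then $(\alpha,\beta)\mapsto(u,\alpha\cdot\alpha_0,\beta_0\cdot\beta)$ is a homotopy equivalence $\Omega Y_1\times\Omega Y_2\to p^{-1}(u)$. Up to reparametrization of paths, its composite with $\Phi\colon p^{-1}(u)\to\{u\}\times L$ is $r\mu_\gamma$, where $\gamma=f_1\alpha_0\cdot H_u\cdot f_2\beta_0$. Thus $\Phi$ is a weak equivalence on every fibre, and hence a weak equivalence by (A). Fix $\ell\in L$. By (B), the map $u\mapsto(u,\ell)$ is homotopic to $\Phi s$ for some $s\colon U\to E$. Projecting to $U$ gives $ps\simeq1_U$.
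\end{proof}

\begin{theorem}\label{thm:split}
If $(f_1,f_2)$ is split, then $\cat(Y_1\times Y_2\times X^{n-2})\leq\TC_n(X)$ for all $n\geq2$.
\end{theorem}

\begin{proof}
By (C), choose a homotopy equivalence $h\colon K\to Y_1\times Y_2\times X^{n-2}$ with $K$ an ANR. Suppose that $P_n$ has a homotopy section over an open set $V\subseteq X^n$, and let $U\subseteq K$ be the preimage of $V$ under $(f_1\times f_2\times1)\circ h$. Write $h|_U=(a,b,c_3,\dots,c_n)$. Since the projections $V\to X$ are homotopic, we have
$$f_1a\simeq f_2b\simeq c_3\simeq\cdots\simeq c_n.$$
Proposition~\ref{prop:cancel} shows that $a$ and $b$ are nullhomotopic. Each $c_i$ is homotopic to $f_1a$, so it is nullhomotopic too. Hence $h|_U$ is nullhomotopic, and so is the inclusion $U\to K$. A cover of $X^n$ by $k+1$ such sets $V$ therefore gives $\cat(K)\leq k$.
\end{proof}

The bound on sectional category in \cite{GLO} follows in the same way.

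\begin{corollary}\label{cor:secat}
If $(f_1,f_2)$ is split, then $\cat(Y_1)\leq\secat(f_2)$.
\end{corollary}

\begin{proof}
Choose a homotopy equivalence $h\colon K\to Y_1$ with $K$ an ANR. Let $\sigma$ be a homotopy section of $f_2$ over an open set $V\subseteq X$. Put $U=(f_1h)^{-1}(V)$, $a=h|_U$ and $b=\sigma f_1a$. Then $f_1a\simeq f_2b$, so $a$ is nullhomotopic, and we conclude as before.
\end{proof}

We can now deduce Theorem~\ref{intro:integral}.

\begin{theorem}\label{thm:integral}
Assume that, for every $i\geq1$, the maps $f_1$ and $f_2$ are injective on $\pi_i$ with complementary images. Then $(f_1,f_2)$ is split. Consequently,
$$\cat(Y_1\times Y_2\times X^{n-2})\leq\TC_n(X)\qquad\text{for all }n\geq2.$$
\end{theorem}

\begin{proof}
We show that each $\mu_\gamma$ is a weak equivalence, so that $r$ may be the identity of $\Omega X$. The hypothesis says exactly that the maps
$$\pi_i(Y_1)\times\pi_i(Y_2)\to\pi_i(X),\qquad(x,y)\mapsto f_{1\#}(x)\,f_{2\#}(y),$$
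are bijective for $i\geq1$. These are the maps that $\mu$ induces on path components and on homotopy groups based at the constant loops.

Other base points and other $\gamma$ are handled by translation, since multiplying by a fixed loop is a homotopy equivalence. Fix $(\alpha_0,\beta_0)\in\Omega Y_1\times\Omega Y_2$ and put $\gamma=\mu(\alpha_0,\beta_0)$. As functions of $(\alpha,\beta)$, we have
$$\mu(\alpha_0\cdot\alpha,\ \beta\cdot\beta_0)\simeq f_1\alpha_0\cdot\mu(\alpha,\beta)\cdot f_2\beta_0,
\qquad
\mu(\alpha\cdot\alpha_0,\ \beta_0\cdot\beta)\simeq\mu_\gamma(\alpha,\beta).$$
By the first homotopy, $\mu$ is also bijective on homotopy groups based at $(\alpha_0,\beta_0)$, so it is a weak equivalence. By the second, so is $\mu_\gamma$. Every class in $\pi_1(X)$ contains such a $\gamma$, because $\mu$ is onto on path components. Now apply Theorem~\ref{thm:split}.
\end{proof}

\section{The rational case}\label{sec:rational}

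Here we need one more classical fact, due to Cartan and Serre: for simply connected $X$, the Hurewicz map $\pi_i(\Omega X)\otimes\Q\to H_i(\Omega X;\Q)$ is injective for each $i\geq1$ (see \cite[Appendix]{MM65}). Theorem~\ref{intro:rational} is the next result, applied to $f_{1\Q}$ and $f_{2\Q}$.

\begin{theorem}\label{thm:rational}
Let $X$, $Y_1$ and $Y_2$ be simply connected rational spaces. Assume that $f_1$ and $f_2$ are injective on homotopy groups, with images that meet only in $0$. Then $(f_1,f_2)$ is split. Consequently,
$$\cat(Y_1\times Y_2\times X^{n-2})\leq\TC_n(X)\qquad\text{for all }n\geq2.$$
\end{theorem}

\begin{proof}
For $i\geq1$, let $W_i$ be the rational vector space $\pi_i(\Omega Y_1\times\Omega Y_2)$, and consider
$$W_i\xrightarrow{\ \mu_\#\ }\pi_i(\Omega X)\longrightarrow H_i(\Omega X;\Q).$$
The first map is $(x,y)\mapsto f_{1\#}(x)+f_{2\#}(y)$, which is injective by hypothesis. The second is the Hurewicz map, which is also injective. Choose a linear left inverse of the composite. It is an element of $\Hom(H_i(\Omega X;\Q),W_i)=H^i(\Omega X;W_i)$, and so is represented by a map $r_i\colon\Omega X\to K(W_i,i)$. By construction, $r_i\mu$ induces the identity of $W_i$ on $\pi_i$. Hence
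$$r=(r_1,r_2,\dots)\colon\Omega X\to\prod_{i\geq1}K(W_i,i)$$
makes $r\mu$ a weak equivalence. As $X$ is simply connected, the pair is split, and Theorem~\ref{thm:split} applies.
\end{proof}

Under the same hypotheses, Corollary~\ref{cor:secat} gives $\cat(Y_1)\leq\secat(f_2)$, which is \cite[Cor.3]{GLO}. When $Y_2$ is a point, this reads $\cat(Y_1)\leq\cat(X)$, the mapping theorem of \cite{FH82}.

\section{Consequences for aspherical spaces}\label{sec:aspherical}

For a discrete group $G$, the category of $K(G,1)$ equals the cohomological dimension $\cd(G)$, by theorems of Eilenberg--Ganea, Stallings and Swan (see \cite[Sec.2]{GLOasph}). The following bound is \cite[Th.1.1]{GLOasph} when $n=2$. For larger $n$ it is contained in work of Farber and Oprea \cite{FO19}. Note that $A$ and $B$ need not be complementary, so it is not a special case of Theorem~\ref{intro:integral}.

\begin{corollary}\label{cor:aspherical}
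Let $A$ and $B$ be subgroups of $G$ with $gAg^{-1}\cap B=\{e\}$ for all $g\in G$. Then $\cd(A\times B\times G^{n-2})\leq\TC_n\big(K(G,1)\big)$ for all $n\geq2$.
\end{corollary}

\begin{proof}
Let $f_1\colon K(A,1)\to K(G,1)$ and $f_2\colon K(B,1)\to K(G,1)$ realize the inclusions. Choose a set $T$ of representatives for the double cosets $A\backslash G/B$. By hypothesis, each element of $G$ is uniquely of the form $atb$ with $a\in A$, $t\in T$ and $b\in B$. Let $r$ send the component $atb$ of $\Omega K(G,1)$ to the point $(a,b)$ of the discrete space $A\times B$. If $\gamma$ represents $a_0tb_0$, then $r\mu_\gamma$ induces the bijection $(a,b)\mapsto(aa_0,b_0b)$ on components. All components of its source and target are contractible, so it is a weak equivalence. Thus the pair is split, and Theorem~\ref{thm:split} gives the result.
\end{proof}

\end{document}
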